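\documentclass{amsart}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\T}{\mathcal{T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Global Stability and Optimal Rates]{Global Stability and Optimal Rates for a Non-local PDE with convex source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a non-local first order PDE of Lifschitz-Slyozov-Wagner type introduced by Conlon and Dabkowski. A Lyapounov function is constructed, and it shows that the equilibrium attracts all solutions as soon as the decreasing source term is convex. We identify the best exponential rate for the class of convex sources, and obtain the endpoint rate under a condition previously known to give only local stability. Without convexity there can be periodic solutions. Classical solutions may break down in finite time, and the stability theorems include a continuation past the breakdown.
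\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the large time behavior of a first order PDE whose only nonlinearity is a scalar coefficient depending non-locally on the solution. The equation was introduced by Conlon and Dabkowski \cite{cd} as a relative of the Lifschitz-Slyozov-Wagner (LSW) model of coarsening \cite{ls,w}. They proved convergence to equilibrium under two differential conditions on the source term, using a delay equation and optimal control theory in place of a Lyapounov function. Their sequel \cite{cd2} applies this method to a variant of the equation arising from the LSW model. We know of no later stability theorem for the equation of \cite{cd} itself.

We show here that convexity of the source term is enough. In $\S2$ we change the time variable, in the manner used for integrate-and-fire models in \cite{dz,st}. In $\S3$ and $\S4$ we determine the rate of convergence near equilibrium. As in \cite{cd,nv}, this rests on a Volterra integral equation. In $\S5$ we construct a Lyapounov function. Its decay is proved by a first crossing argument in the tradition of Razumikhin and Yorke \cite{hale,yorke}, applied to an exponential average of the reciprocal of the non-local coefficient. In $\S6$ we construct a periodic solution for a non-convex source.

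The equation is
\be \label{pde}
\frac{\pa \xi}{\pa t}-h(y)-\frac{\pa\xi}{\pa y}+\rho(\xi(\cdot,t))\left[\xi-y\frac{\pa \xi}{\pa y}\right] = 0, \quad y>0, \ t>0 .
\ee
We use the word decreasing to mean non-increasing, and always assume that
\be \label{h}
h \text{ is $C^2$ decreasing}, \quad h_\infty=\lim_{y\ra\infty}h(y)>0, \quad \sup_{y>0}\,[y|h'(y)|+y^2|h''(y)|]<\infty .
\ee
Fix $p,\ve_0>0$, write $[f,g]=\int_{\ve_0}^\infty fg\,dy$, and let $A\zeta=\zeta-y\zeta'$. The coefficient in (\ref{pde}) is
\be \label{rho}
\rho(\zeta) = \frac{I(\zeta)+[dI(\zeta),h+\zeta']}{pI(\zeta)+[dI(\zeta),A\zeta]} ,
\ee
so that $\frac{d}{dt}\log I(\xi(\cdot,t))=p\rho-1$ along solutions. The functional $I$ is subject to the following conditions, which are implied by those of \cite{cd}:

\smallskip
\noindent{\it (a) $I$ is a positive functional of bounded continuous non-negative functions on $[\ve_0,\infty)$. \\
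(b) $I$ is differentiable, and its gradient $dI$ is Lipschitz from bounded sets of $L^\infty$ to $L^1$. \\
(c) For every $\zeta$ one has $dI(\zeta)\le0$ and $I(\zeta)+[dI(\zeta),h]>0$.}
\smallskip

The equilibrium, at which $\rho=1/p$, and the norm in which we measure convergence are
\be \label{eq}
\xi_p(y)=(p+y)\int_y^\infty\frac{p\,h(x)}{(p+x)^2}\,dx, \qquad \|\zeta\|_{2,\infty}=\sup_{y>0}\sum_{j=0}^2y^j|\zeta^{(j)}(y)| .
\ee
As in \cite{cd}, the initial data is always assumed to satisfy
\be \label{data}
\xi(\cdot,0) \text{ is $C^2$, non-negative and decreasing}, \qquad \|\xi(\cdot,0)\|_{2,\infty}<\infty .
\ee
A $C^1$ solution of (\ref{pde}) is called {\it classical} if the denominator in (\ref{rho}) is positive along it and $t\ra\rho(\xi(\cdot,t))$ is continuous. The main result of \cite{cd}, Theorem 1.2 there, is that $\|\xi(\cdot,t)-\xi_p\|_{2,\infty}\le C_qe^{-t/q}$ for each $q>p$, provided
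\be \label{old}
yh''(y)+h'(y)\ge0 \quad\text{and}\quad y\ra y^2h''(y) \text{ is decreasing}.
\ee
These conditions are much stronger than convexity. For instance, they exclude every bounded non-constant $h$.

One point about existence needs attention first. Theorem 1.1 of \cite{cd} asserts that the denominator in (\ref{rho}) stays positive if it is positive initially. We shall see that this can fail. The proof given there uses a Lipschitz estimate in $t$ for the denominator, and that estimate is not available when $\rho$ is unbounded. To obtain results for all data we take $r=\int\rho\,dt$ as the time variable and consider
\be \label{dil}
\frac{\pa\Xi}{\pa r}=n(r)\left[h+\frac{\pa\Xi}{\pa y}\right]-A\Xi, \qquad n(r)=\frac{\max\{pI(\Xi)+[dI(\Xi),A\Xi],\,0\}}{I(\Xi)+[dI(\Xi),h+\pa\Xi/\pa y]} ,
\ee
with $n$ continuous and $\Xi(\cdot,0)=\xi(\cdot,0)$. Put $t(r)=\int_0^rn(s)\,ds$. The {\it generalized solution} of (\ref{pde}) is $\xi(\cdot,t)=\Xi(\cdot,r)$, where $r$ is the least number with $t(r)=t$. It is classical where $n>0$. An interval on which $n=0$ produces a jump in $t$, across which the identity for $\frac{d}{dt}\log I$ need not persist.

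\begin{theorem} \label{T1}
Equation (\ref{dil}) has a unique solution for all $r\ge0$, and $t(r)\ra\infty$. The generalized solution is bounded in $\|\cdot\|_{2,\infty}$, and it agrees with any classical solution having the same data for as long as the latter exists. There are $h,I$ and initial data satisfying all the hypotheses of \cite{cd}, with $h$ constant, for which the classical solution has $\rho\ra\infty$ in finite time.
\end{theorem}

Our main theorem is stated in terms of the function
\be \label{hbar}
\bar h(y)=h(y)+\int_y^\infty x\max\{-h''(x),0\}\,dx ,
\ee
which equals $h$ when $h$ is convex.

\begin{theorem} \label{T2}
Assume that $h$ is convex, or more generally that $\bar h$ is finite and $I(\zeta)+[dI(\zeta),\bar h]>0$ for all $\zeta$. Then every generalized solution is classical for large $t$, and there are constants $C,\ga>0$ such that
\be \label{rate}
\|\xi(\cdot,t)-\xi_p\|_{2,\infty}\le Ce^{-\ga t/p}, \quad t\ge0 .
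\ee
In particular (\ref{rate}) holds for every global classical solution.
\end{theorem}

The best exponent for convex $h$ is an absolute constant, defined as follows. For $T>0$, $0\le\la\le e^{-T}$ and $\Re z>0$ let
\be \label{F}
F_{\la,T}(z)=E+\la\left(1-\frac1z\right)(T-E), \qquad E=\frac{1-e^{-zT}}{z} .
\ee
Let $\mathcal F$ be the set of finite sums $1+\sum_jc_jF_{\la_j,T_j}$ with $c_j\ge0$. We define $1-\ga_*$ to be the supremum of the real parts of the zeros of functions in $\mathcal F$.

\begin{theorem} \label{T3}
One has $3/4\le\ga_*<1$, and the following hold.

(i) If $h$ is convex, then every generalized solution satisfies (\ref{rate}) for every $\ga<\ga_*$. For each $\ga>\ga_*$ there are a convex $h$, a functional $I$ and a global classical solution for which (\ref{rate}) fails.

(ii) Every generalized solution satisfies (\ref{rate}) with $\ga=1$ if
\be \label{loc}
h'(y)+(1+y/p)\,yh''(y)\ge0, \quad y>0 .
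\ee

(iii) For every convex $h$ and every $I$ there is a global classical solution with $\|\xi(\cdot,t)-\xi_p\|_{2,\infty}\ge ce^{-t/p}$ for some $c>0$ and all $t\ge0$.
\end{theorem}

Condition (\ref{loc}) is the hypothesis of the {\it local} stability theorem in \cite{cd}. It is weaker than the first inequality of (\ref{old}) alone, and it implies convexity. Part (ii) therefore improves both the hypothesis and the rate in the theorem of \cite{cd}, and by (iii) the new rate is optimal. It is natural to ask whether (\ref{h}) by itself gives convergence. It does not.

\begin{theorem} \label{T4}
For each $p>0$ there are a smooth $h$ satisfying (\ref{h}) and a functional $I$ satisfying (a), (b), (c) such that (\ref{pde}) has a non-stationary, time periodic classical solution with data satisfying (\ref{data}).
\end{theorem}

The functionals in all our examples also satisfy the stronger, uniform hypotheses of \cite{cd}. We do not characterize the individual non-convex $h$ for which convergence holds for every $I$, and we have no closed form for $\ga_*$.

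\section{Existence and Uniqueness Theorems}
In this section we prove Theorem \ref{T1} and derive the identities used later. Put $\mu(\zeta)=-dI(\zeta)/I(\zeta)\ge0$. Since $I$ is positive and decreasing in $\zeta$, it is bounded above and away from $0$ on bounded sets. Hence $\mu$ is Lipschitz on bounded sets, and (c) says that $[\mu(\zeta),h]<1$. The substitution
\[
y=p\hat y, \quad t=p\hat t, \quad \xi=p\hat\xi, \quad \hat h(\hat y)=h(p\hat y), \quad \hat I(\hat\zeta)=I(\zeta)^{1/p}
\]
gives $\hat\mu(\hat y)=p\mu(p\hat y)$. It leaves $r$ unchanged and transforms the problem, with its hypotheses, into the one with $p=1$. {\it We take $p=1$ from now on.}

We write $\xi(y,r)$ or $\xi(r)$ for $\Xi$, and $\xi_*$ for the equilibrium. We also use the notation
\[
\|f\|=\|f\|_{2,\infty}, \quad |f|_1=\sup_{y\ge\ve_0}\,[|f|+y|f'|], \quad k(y)=-yh'(y)\ge0, \quad m=n-1 .
\]
With $\T=\pa_r-(n(r)+y)\pa_y+1$, equation (\ref{dil}) becomes
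\be \label{sys}
\T\xi=nh, \qquad n(r)=N(\xi(r)), \qquad N(\zeta)=\frac{\max\{1-[\mu(\zeta),A\zeta],0\}}{1-[\mu(\zeta),h+\zeta']} .
\ee

Let $n\ge0$ be any continuous function. By the method of characteristics, the solution of $\T f=g$ is
\be \label{duh}
\begin{aligned}
f(y,r)&=e^{-r}f(Y(r),0)+\int_0^re^{-s}g(Y(s),r-s)\,ds, \\
Y(s)&=e^sy+\int_0^se^{s-s'}n(r-s')\,ds' .
\end{aligned}
\ee
Here $dY/ds\ge Y\ge y$ and $\pa Y/\pa y=e^s\le Y/y$. Composition with $y\ra Y(s)$ therefore increases neither $\|\cdot\|$ nor $|\cdot|_1$. Formula (\ref{duh}) also gives a comparison principle for $\T$ on $y\ge\ve_0$. It shows that the solution of $\T\xi=nh$ with data (\ref{data}) is non-negative and decreasing in $y$, and that $\xi$ and $\xi_y$ are $C^1$.

The equilibrium satisfies $\xi_*-(1+y)\xi_*'=h$ and $h_\infty\le\xi_*\le h$, so it is decreasing. The function $a_*=h+\xi_*'=A\xi_*$ satisfies $(1+y)a_*'=-k$, whence
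\be \label{astar}
a_*(y)=h_\infty+\int_y^\infty\frac{k(x)}{1+x}\,dx .
\ee
It follows from (\ref{h}) that $\|a_*\|<\infty$. Since $\xi_*$ is bounded, $y\xi_*'=\xi_*-a_*$ and $y^2\xi_*''=-ya_*'$, we also have $\|\xi_*\|<\infty$. The difference $\eta=\xi-\xi_*$ satisfies $\T\eta=ma_*$. Thus
\begin{align}
\eta(y,r)&=e^{-r}\eta(Y(r),0)+\int_0^re^{-s}m(r-s)a_*(Y(s))\,ds , \label{eta}\\
\|\eta(r)\|&\le e^{-r}\|\eta(0)\|+\|a_*\|\int_0^re^{-s}|m(r-s)|\,ds . \label{etab}
\end{align}

\begin{lem} \label{Lloc}
The system (\ref{sys}) has a unique solution on some interval $[0,R]$ with $R>0$.
\end{lem}
\begin{proof}
Let $R\le1$. For continuous $n$ on $[0,R]$ with $0\le n\le N(\xi(0))+1$, let $\xi[n]$ solve $\T\xi=nh$ with the given data. By (\ref{etab}) the norms $\|\xi[n](r)\|$ are uniformly bounded. The equation then gives $|\xi[n](r)-\xi[n](r')|_1\le C|r-r'|$.

Given $n_1,n_2$, the difference $\xi[n_1]-\xi[n_2]$ solves $\T f=(n_1-n_2)(h+\pa_y\xi[n_2])$, where $\T$ is formed with $n_1$. Hence
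\[
|\xi[n_1](r)-\xi[n_2](r)|_1\le C\int_0^r|n_1-n_2|\,ds .
\]
For non-negative decreasing $\zeta$ the denominator of $N(\zeta)$ is at least $1-[\mu(\zeta),h]>0$. So $N$ is Lipschitz in $|\cdot|_1$ on such functions near $\xi(0)$. For small $R$ the map $n\ra N(\xi[n](\cdot))$ is therefore a contraction of our set of functions $n$ into itself.
\end{proof}

\begin{lem} \label{Lapr}
Let $\xi$ solve (\ref{sys}) on $[0,R)$, where $R\le\infty$, and let $\chi(r)=\int_0^re^{-s}n(r-s)\,ds$. Then $\chi\le h(\ve_0)/h_\infty$, and the functions $\xi(r)$ form a precompact set for uniform convergence on $[\ve_0,\infty)$. Moreover $\sup_r[\mu(\xi(r)),h]<1$, and $n(r)$ and $\|\xi(r)\|$ are bounded.
\end{lem}
\begin{proof}
By (\ref{duh}) we have $\xi\ge h_\infty\chi$. If $\chi(r)\ge h(\ve_0)/h_\infty$, then $A\xi\ge h\ge h+\xi_y$ on $[\ve_0,\infty)$. This gives $n(r)\le1\le\chi(r)$, so $\chi'(r)=n(r)-\chi(r)\le0$. The bound on $\chi$ follows. Also by (\ref{duh}),
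\be \label{chi}
\begin{gathered}
|\xi(r)|_1\le e^{-r}|\xi(0)|_1+\chi(r)|h|_1 , \\
0\le\xi(y,r)-\xi(\infty,r)\le\xi(y,0)-\xi(\infty,0)+\chi(r)[h(y)-h_\infty] .
\end{gathered}
\ee
Precompactness now follows from the Arzel\`a-Ascoli theorem on $[\ve_0,\infty]$. The continuous function $[\mu(\cdot),h]$ has a maximum $\kappa<1$ on the closure of this set. Hence $n\le1/(1-\kappa)$, and (\ref{etab}) bounds $\|\xi(r)\|$.
\end{proof}

For the examples we fix a smooth function $\Psi:\R\ra\R$ such that $0\le\Psi'\le1$, $\Psi'$ has compact support, and $\Psi(s)=s$ for $|s|\le1$. Each example has $\log I$ bounded, $dI$ bounded and uniformly Lipschitz, and $\sup_\zeta[\mu(\zeta),h]<1$. These properties imply the hypotheses on $I$ in \cite{cd}, and they survive the rescaling to general $p$.

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose the maximal interval of existence $[0,R)$ is finite. By Lemma \ref{Lapr} the map $r\ra\xi(r)$ is Lipschitz in $|\cdot|_1$, and $n$ extends continuously to $r=R$. Then $\xi(R)$ is given by (\ref{duh}) and satisfies (\ref{data}), so Lemma \ref{Lloc} continues the solution. Hence $R=\infty$.

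If $\int_0^\infty n\,dr$ were finite, then $\chi\ra0$, so $|\xi(r)|_1\ra0$ by (\ref{chi}). This would give $\liminf n\ge1$, which is absurd. Hence $t(r)\ra\infty$.

A classical solution is non-negative and decreasing in $y$, by the method of characteristics, so it has $\rho>0$ by (c). The change of variable $dr=\rho\,dt$ turns it into a solution of (\ref{sys}) with $n=1/\rho$. It therefore agrees with the generalized solution.

For the last assertion take $h\equiv1$, $\ve_0=1$ and $I(\zeta)=\exp\{-\Psi([\mu_0,\zeta])\}$. Here $\mu_0\ge0$ is smooth, is supported in $[1,16/15]$, and has integral $1/2$. Let $\xi(\cdot,0)$ be smooth and decreasing, equal to $1$ on $(0,2]$ and to $0$ on $[4,\infty)$, with slope $-4$ on $[3,16/5]$. Lemma \ref{Lapr} gives $\chi\le1$, so $\xi\le2$ and $\mu(\xi(r))=\mu_0$ for all $r$. We have $[\mu_0,A\xi(0)]=1/2$, so $n(0)>0$. From (\ref{duh}),
\[
\xi_y(y,r)=\xi_y\big(e^r[y+\chi(r)],0\big) .
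\]
Choose $r_1$ with $e^{r_1}[1+\chi(r_1)]=3$. As $e^{r_1}\le3$, we have $\xi_y(\cdot,r_1)=-4$ on $[1,16/15]$. Thus $[\mu_0,A\xi(r_1)]\ge2$ and $n(r_1)=0$. If $r_0$ is the first zero of $n$, then $\rho=1/n\ra\infty$ as $t\uparrow t(r_0)$.
\end{proof}

\begin{rem}
For some functionals no breakdown occurs. Let $I(\zeta)=\int_{\ve_0}^\infty y^{-\alpha}(b+\zeta)^{-q}\,dy$, with constants $\alpha>1$, $q>0$ and $b>qh(\ve_0)$. An integration by parts gives $pI+[dI,A\zeta]>(p+1-\alpha-q)I$. Hence every solution is classical if $\alpha+q\le p+1$.
\end{rem}

The rest of the paper works with the two functions
\be \label{aw}
a=h+\xi_y, \qquad w=A\xi-a=\eta-(1+y)\eta_y .
\ee

\begin{lem} \label{Lid}
For a solution of (\ref{sys}), with $\mu=\mu(\xi(r))$, one has
\be \label{id}
\T a=a+k, \qquad \T w=m(a+k), \qquad m=\max\left\{-1,\ -\frac{[\mu,w]}{1-[\mu,a]}\right\} .
\ee
\end{lem}
\begin{proof}
Differentiating $\T\xi=nh$ gives $\T\xi_y=nh'+\xi_y$. Adding $\T h=h-(n+y)h'$ gives the first identity. We also have $\T[(1+y)\xi_y]=(1+y)nh'-m\xi_y$, and the second identity follows since $w=\xi-(1+y)\xi_y-h$. The third is (\ref{sys}) with $A\xi=a+w$.
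\end{proof}

\section{Local Asymptotic Stability}
In this section we find the exact exponent of decay near $\xi_*$. Put $\mu_*=\mu(\xi_*)$ and $y_s=(1+y)e^s-1$, and define
\be \label{K}
\begin{gathered}
D=1-[\mu_*,a_*]>0, \qquad K(s)=\int_{\ve_0}^\infty\mu_*(y)\,(a_*+k)(y_s)\,dy, \\
\Delta(z)=D+\int_0^\infty e^{-zs}K(s)\,ds, \quad \Re z>0 .
\end{gathered}
\ee
The function $K$ is bounded and $C^1$. Up to normalization, $e^{-s}K(s)$ is the kernel in $\S3$ of \cite{cd}. We let $1-\ga_0$ be the supremum of the real parts of the zeros of $\Delta$, with $\ga_0=1$ if there are none.

\begin{lem} \label{Lvol}
There are $\del_0,C>0$ with the following property. If $\|\eta(r)\|\le\del_0$ on $[0,R]$, then on this interval $n>0$, $|m|\le C\|\eta\|$, and
\be \label{vol}
Dm(r)+\int_0^re^{-s}K(s)m(r-s)\,ds=g_0(r)+g_1(r) ,
\ee
where $g_0(r)=-e^{-r}\int_{\ve_0}^\infty\mu_*(y)w(y_r,0)\,dy$ and
\be \label{g1}
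|g_1(r)|\le C\|\eta(r)\|^2+C[\mu_*,1]\int_0^re^{-s}\|\eta(r-s)\|^2\,ds .
\ee
\end{lem}
\begin{proof}
On $y\ge\ve_0$ the functions $w$, $w_y$ and $a-a_*=\eta_y$ are $O(\|\eta\|)$, and so is the $L^1$ norm of $\mu-\mu_*$. By (\ref{id}), for small $\del_0$ we have $n>0$, $|m|\le C\|\eta\|$ and $Dm+[\mu_*,w]=O(\|\eta\|^2)$. The equation for $w$ can be written as
\[
w_r-(1+y)w_y+w=m(a_*+k)+m(\eta_y+w_y) ,
\]
in which the last term is $O(\|\eta\|^2)$. Solving by (\ref{duh}) with $n\equiv1$ and pairing with $\mu_*$ gives the result.
\end{proof}

We shall use the Paley-Wiener theorem \cite[Chapter 2, Theorem 4.1]{grip}. It states that if $\mathcal K\in L^1(\R^+)$ and its Laplace transform omits the value $-1$ on $\Re z\ge0$, then the resolvent of $\mathcal K$ is in $L^1(\R^+)$. Consequently $u+\mathcal K*u=g$ implies $\sup_{[0,R]}|u|\le C\sup_{[0,R]}|g|$, with $C$ independent of $R$.

\begin{proposition} \label{Ploc}
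Let $0<\ga<\ga_0$. If $\|\eta(0)\|$ is sufficiently small, then for all $r\ge0$ one has $n(r)>0$ and $|m(r)|+\|\eta(r)\|\le C_\ga\|\eta(0)\|e^{-\ga r}$.
\end{proposition}
\begin{proof}
Let $\del=\|\eta(0)\|$ and $X(R)=\sup_{r\le R}e^{\ga r}|m(r)|$. The function $X$ is continuous and $X(0)\le C\del$. By (\ref{etab}) we have $\|\eta(r)\|\le C(\del+X(R))e^{-\ga r}$ for $r\le R$. So Lemma \ref{Lvol} applies as long as $\del+X(R)$ is small.

Multiply (\ref{vol}) by $e^{\ga r}/D$. The new kernel $e^{-(1-\ga)s}K(s)/D$ satisfies the Paley-Wiener hypothesis, because $\Delta(z+1-\ga)\ne0$ for $\Re z\ge0$. We conclude that $X(R)\le C_1\del+C_1(\del+X(R))^2$. By continuity $X$ is bounded by a constant times $\del$ when $\del$ is small, and the result follows.
\end{proof}

\begin{proposition} \label{Plow}
If $0<\ga_0<1$ and $\ga>\ga_0$, there is a solution with $n>0$ and $m$ decaying exponentially, for which $e^{\ga r}\|\eta(r)\|$ is unbounded.
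\end{proposition}
\begin{proof}
Choose a zero $z_0$ of $\Delta$ and a number $\ga_1\in(0,\ga_0)$ such that $1-\Re z_0<\min\{\ga,1,2\ga_1\}$. Take $\xi(0)=\xi_*+\del a_*$ with $\del>0$ small, which satisfies (\ref{data}). Then $w(\cdot,0)=\del(a_*+k)$, so $g_0(r)=-\del e^{-r}K(r)$. Proposition \ref{Ploc} with exponent $\ga_1$ and (\ref{g1}) give
\[
|g_1(r)|\le C\del^2(1+r)e^{-\min\{1,2\ga_1\}r} .
\]
Suppose that $\|\eta(r)\|=O(e^{-\ga r})$, so that also $m(r)=O(e^{-\ga r})$. We may then integrate (\ref{vol}) against $e^{(1-z_0)r}$ over $\R^+$. The left side gives a multiple of $\Delta(z_0)=0$. The right side gives $-\del[\Delta(z_0)-D]+O(\del^2)=\del D+O(\del^2)$. For small $\del$ this is a contradiction.
\end{proof}

The next two propositions concern the endpoint $\ga=1$. If $h$ is convex, then $\int_1^\infty yh''\,dy\le k(1)+h(1)$, so $k'$ is integrable on $(1,\infty)$. Since $yk'$ is bounded, (\ref{astar}) gives
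\be \label{bv}
\int_0^\infty\left[\,|a_*'|+y|a_*''|\,\right]dy<\infty .
\ee

\begin{proposition} \label{Pend}
Assume (\ref{loc}). Suppose that $\|\eta(r)\|\le\del_0$ for all $r$, and that $\|\eta(r)\|=O(e^{-\ga r})$ for some $\ga>1/2$. Then $\|\eta(r)\|=O(e^{-r})$.
\end{proposition}
\begin{proof}
Let $U(r)=\int_0^re^sm(s)\,ds$. We first show that $U$ and $U'$ are bounded. If $\mu_*=0$ this is clear, since then $m=O(\|\eta\|^2)$. Suppose $\mu_*\ne0$. By (\ref{loc}),
\[
(a_*+k)'=-\frac{h'+(1+y)yh''}{1+y}\le0 ,
\]
so $K'\le0$. Also $K\ge h_\infty[\mu_*,1]>0$. By (\ref{g1}) the function $g=e^r(g_0+g_1)$ is bounded. An integration by parts in (\ref{vol}) gives
\be \label{U}
DU'(r)+K(0)U(r)+\int_0^rK'(s)U(r-s)\,ds=g(r) .
\ee
Suppose $|U|$ attains a positive maximum over $[0,R]$ at the point $r$. Then $U(r)U'(r)\ge0$, and (\ref{U}) gives $K(r)|U(r)|\le|g(r)|$. Hence $U$ is bounded, and then so is $U'$ by (\ref{U}).

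Now (\ref{eta}) reads
\[
e^r\eta(y,r)=\eta(Y(r),0)+\int_0^rU'(r-s)a_*(Y(s))\,ds .
\]
Since $s\ra a_*(Y(s))$ is positive and decreasing, an integration by parts bounds the integral by $2\sup|U|\sup a_*$. For $j=1,2$, the result of applying $y^j\pa_y^j$ to the integral is at most
\[
\sup|U'|\int_0^rY^j|a_*^{(j)}(Y)|\,ds\le\sup|U'|\int_0^\infty Y^{j-1}|a_*^{(j)}(Y)|\,dY ,
\]
where we used $dY/ds\ge Y$. The last integral is finite by (\ref{bv}).
\end{proof}

\begin{proposition} \label{Pone}
Let $h$ be convex, $\del>0$, and $\eta(y,0)=\del\int_y^\infty(2+\sin x)(1+x)^{-2}\,dx$. Then $\|\eta(r)\|\ge\del e^{-r}$ for all $r\ge0$.
\end{proposition}
\begin{proof}
The data satisfies (\ref{data}). Fix $r$ and apply $y^2\pa_y^2$ to (\ref{eta}). The first term contributes $-\del e^{-r}\cos(e^r[y+\chi(r)])+O(1/y)$ as $y\ra\infty$. By (\ref{bv}), the second contributes a function which is integrable on $(1,\infty)$ with respect to $dy/y$. For any $\theta<1$, the set where the cosine exceeds $\theta$ has infinite $dy/y$ measure in $(1,\infty)$. Hence $\sup_yy^2|\eta_{yy}(y,r)|\ge\del e^{-r}$.
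\end{proof}

\section{The case of convex $h(\cdot)$}
In this section we locate the zeros of $\Delta$ when $h$ is convex. Such an $h$ has the representation
\[
h(y)=h_\infty+\int_0^\infty\max\{L-y,0\}\,h''(L)\,dL ,
\]
and $a_*,k$ depend linearly on $h$. Consider the single function $\max\{L-y,0\}$ at a point $y<L$, and put
\be \label{lT}
\la=\frac1{1+L}, \qquad T=\log\frac{1+L}{1+y} .
\ee
Then $\la\le e^{-T}$, and (\ref{astar}) gives $h(y)-a_*(y)=T$. Moreover $(a_*+k)(y_s)$ equals $L-T+s$ for $s<T$ and vanishes for $s>T$. Since
\[
T+\int_0^Te^{-zs}(L-T+s)\,ds=T+LE-\frac{T-E}{z}=(1+L)F_{\la,T}(z) ,
\]
we obtain for general convex $h$, with $d\pi(L)=(1+L)h''(L)\,dL$, the formula
\be \label{rep}
\Delta(z)=1-[\mu_*,h]+\frac{h_\infty[\mu_*,1]}{z}+\iint_{\ve_0<y<L}F_{\la,T}(z)\,\mu_*(y)\,dy\,d\pi(L) .
\ee
The measure in (\ref{rep}) is finite. As $|E|\le2/|z|$ and $\la T\le1$, the functions $F_{\la,T}$ are uniformly bounded on compact subsets of $\Re z>0$.

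\begin{proposition} \label{Pinf}
The infimum of $\ga_0$ over all convex $h$ satisfying (\ref{h}), all $\ve_0>0$, and all $I$ satisfying (a), (b), (c) is $\ga_*$.
\end{proposition}
\begin{proof}
Approximate the integral in (\ref{rep}) by finite sums, and note that $1/z=\lim_{T\ra\infty}F_{0,T}(z)$. This shows that $\Delta/(1-[\mu_*,h])$ is a locally uniform limit of functions in $\mathcal F$. It is positive for real $z$, so Hurwitz's theorem gives $\ga_0\ge\ga_*$.

For the reverse inequality let $G\in\mathcal F$. It is not identically zero, since it is positive for large real $z$. By Hurwitz's theorem it suffices to show that $G$ is a locally uniform limit of constant multiples of functions $\Delta$. Since $F_{\la,T}$ is affine in $\la$, we may write
\[
G=1+\sum_{i}b_iF_{e^{-S_i},S_i}+\sum_{j=1}^Jc_jF_{0,T_j}, \qquad b_i,c_j\ge0 .
\]
For small $\del>0$ we define two discrete measures.
\begin{itemize}
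\item $\nu$ has mass $1$ at $y=0$, and mass $c_j\del^{-j}$ at $1+y=\del^{-j}e^{-T_j}$.
\item $\pi$ has mass $b_i$ at $1+L=e^{S_i}$, and mass $\del^j$ at $1+L=\del^{-j}$.
\end{itemize}
Let $\Gamma=\iint_{y<L}F_{\la,T}\,d\nu(y)\,d\pi(L)$, with $\la,T$ as in (\ref{lT}). Then
\[
\Gamma=\sum_ib_iF_{e^{-S_i},S_i}+\sum_jc_jF_{\del^j,T_j}+O(\del) ,
\]
because each remaining pair of atoms with $y<L$ has product mass $O(\del)$. Thus $1+\Gamma\ra G$ as $\del\ra0$.

The integrand, extended by zero to $y\ge L$, is continuous. We may therefore replace $\nu$ and $\pi$ by smooth non-negative densities with compact support in $(0,\infty)$, at the cost of an arbitrarily small error. Let $\ve_0$ be the minimum of the support of $\nu$, and put
\[
h(y)=h_\infty+\int\frac{\max\{L-y,0\}}{1+L}\,d\pi(L), \qquad \mu_*=\frac{\nu}{1+[\nu,h]} ,
\]
and $I(\zeta)=\exp\{-\Psi([\mu_*,\zeta-\xi_*])\}$. Then (\ref{h}), (a), (b), (c) hold and $\mu(\xi_*)=\mu_*$. By (\ref{rep}),
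\[
(1+[\nu,h])\,\Delta=1+h_\infty[\nu,1]/z+\Gamma .
\]
Taking $h_\infty$ small completes the proof.
\end{proof}

To estimate $\ga_*$ we use a multiplier of the kind introduced by Popov \cite{popov}.

\begin{lem} \label{Lpop}
If $\Re z\ge1/4$, then $\Re[(z+1)F_{\la,T}(z)]\ge0$.
\end{lem}
\begin{proof}
We have $(z+1)F_{\la,T}=(z+1)E+\la[zT-zE-(T-E)/z]$. Its real part is harmonic and bounded below on $\Re z\ge1/4$. By the minimum principle for a half plane, and by symmetry, it suffices to take $z=1/4+i\om$ with $\om\ge0$. Put $\ve=|z|^{-2}$ and
\begin{align*}
P&=\Re(zE)=1-e^{-T/4}\cos\om T , \\
S&=\Re E=\int_0^Te^{-s/4}\cos\om s\,ds=\ve\left[P/4+\om e^{-T/4}\sin\om T\right] , \\
Q&=\Re\frac{T-E}{z}=\int_0^T(T-s)e^{-s/4}\cos\om s\,ds=\ve\left[T/4-S/2+P\right] .
\end{align*}
The quantity to be estimated is $P+S+\la(T/4-P-Q)$. It is affine in $\la\in[0,e^{-T}]$, so we need only show that
\[
R_0=P+S\ge0, \qquad R_1=(e^T-1)P+e^TS+T/4-Q\ge0 .
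\]
If $\om T\le\pi/2$, then $P,S\ge0$ and $Q\le TS$. If $\pi/2\le\om T\le\pi$, then $P\ge1$, $S\ge0$ and $Q\le T^2/2\le e^T-1$. In both cases $R_0,R_1\ge0$.

Now let $\om T\ge\pi$. Then $1/\om\le T/3$, $\ve\le T^2/9$, and $S\ge\om^{-1}e^{-T/4}\min\{\sin\om T,0\}$. Since $\sin x\ge-x/4$ for $x\ge0$, we have $S\ge-T/4$. Since $1+u^2\le e^u$ for $u\ge0$, we also have
\[
R_0\ge1-e^{-T/4}\sqrt{1+T^2/9}\ge1-e^{-T/12}\ge\frac{T}{12+T} .
\]
Substituting the formula for $Q$ gives
\begin{align*}
R_1&=(e^T-1-\ve)R_0+\left(1+\tfrac32\ve\right)S+\tfrac14(1-\ve)T\ \ge\ (e^T-1-\ve)R_0-\tfrac58\ve T \\
&\ge\left(T+\tfrac7{18}T^2+\tfrac16T^3\right)\frac{T}{12+T}-\tfrac5{72}T^3=\frac{T^2}{12+T}\left(1-\tfrac49T+\tfrac7{72}T^2\right) .
\end{align*}
The last quadratic has negative discriminant, so $R_1>0$.
\end{proof}

\begin{proposition} \label{Pstar}
$3/4\le\ga_*<1$.
\end{proposition}
\begin{proof}
By Lemma \ref{Lpop}, every $G\in\mathcal F$ has $\Re[(z+1)G(z)]>0$ on $\Re z\ge1/4$. Hence $\ga_*\ge3/4$.

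For the upper bound consider the equation $\la+F_{\la,1}(z)=0$ near $\la=0$, $z=z_0=2\pi i$. At this point the left side vanishes, its $z$ derivative is $1/z_0$, and its $\la$ derivative is $2-1/z_0$. There is therefore a branch of solutions $z=z_0+(1-2z_0)\la+O(\la^2)$, on which $\Re z=\la+O(\la^2)$. For small $\la>0$ the function $1+\la^{-1}F_{\la,1}\in\mathcal F$ thus has a zero with positive real part.
\end{proof}

\section{Global Asymptotic Stability}
In this section we prove Theorems \ref{T2} and \ref{T3}. We assume the hypothesis of Theorem \ref{T2}, which reads $[\mu(\zeta),\bar h]<1$. With $a,w$ as in (\ref{aw}), let
\be \label{L}
V=2\bar h-a+k, \qquad \mathcal L(\xi)=\inf_{\phi\in\R}\ \max\left\{|\phi|,\ \sup_{y\ge\ve_0}\frac{|w-\phi(a+k)|}{V}\right\} .
\ee
Since $\xi$ is decreasing in $y$, we have $a\le h\le\bar h$. Hence $V\ge h_\infty$ and
\be \label{abs}
|a|\le2\bar h-a, \qquad |a+k|\le V, \qquad |w|\le2\mathcal L(\xi)V \ \text{ on } [\ve_0,\infty) .
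\ee
In particular $\mathcal L(\xi)=0$ exactly when $w=0$ on $[\ve_0,\infty)$, that is, when $\xi=\xi_*$ there.

\begin{lem} \label{Lbar}
Let $\xi$ solve (\ref{sys}), and let $\phi(r)$ be any solution of $\phi'+2\phi=m$. Put $v=w-\phi(a+k)$ and $W=\T V$. Then $W\ge V$ and $|\T v|\le|\phi|W$.
\end{lem}
\begin{proof}
We use Lemma \ref{Lid}. It gives $\T(a+k)=a+2k-(n+y)k'$, and so
\[
\T v=m(a+k)-(m-2\phi)(a+k)-\phi[a+2k-(n+y)k']=\phi\,[a+(n+y)k'] .
\]
From (\ref{hbar}) and $k'=-h'-yh''$ we have $-2\bar h'-k'=|h'|+y|h''|$. Therefore
\[
W=2\bar h-a+(n+y)\left(|h'|+y|h''|\right) .
\]
The first inequality follows from $n\ge0$ and $y|h'|=k$. The second follows from (\ref{abs}) and $|k'|\le|h'|+y|h''|$.
\end{proof}

\begin{proposition} \label{Plyap}
For each solution of (\ref{sys}) there is $\ga_1\in(0,1)$ such that, for $0\le\ga\le\ga_1$ and $0\le r_0\le r$,
\be \label{lyap}
\mathcal L(\xi(r))\le\frac{e^{-\ga(r-r_0)}}{1-\ga}\,\mathcal L(\xi(r_0)) .
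\ee
In particular $r\ra\mathcal L(\xi(r))$ is decreasing.
\end{proposition}
\begin{proof}
By the precompactness in Lemma \ref{Lapr} we have $\sup_r[\mu,\bar h]<1$. The quantities $[\mu,a]$ and $[\mu,V]$ are bounded in $r$. We may therefore choose $\ga_1$ so that for $0\le\ga\le\ga_1$ and all $r$,
\be \label{small}
\ga(1-[\mu,a])+\frac{\ga}{1-\ga}[\mu,V]<2(1-[\mu,\bar h]) .
\ee

We may assume $r_0=0$. Let $M>\mathcal L(\xi(0))$. Choose $\phi(0)$ with $|\phi(0)|<M$ and $|v(\cdot,0)|\le MV(\cdot,0)$ on $[\ve_0,\infty)$, and let $\phi'+2\phi=m$. Suppose that $|\phi(r)|\le Me^{-\ga r}$ on an interval $[0,R]$. By Lemma \ref{Lbar}, on this interval
\[
\T\left[\frac{Me^{-\ga r}}{1-\ga}V\pm v\right]\ge Me^{-\ga r}\left[\frac{W-\ga V}{1-\ga}-W\right]\ge0 .
\]
The comparison principle then gives
\be \label{vb}
|v(y,r)|\le\frac{Me^{-\ga r}}{1-\ga}V(y,r), \qquad y\ge\ve_0, \ 0\le r\le R .
\ee

We claim that $|\phi(r)|<Me^{-\ga r}$ for all $r$. If not, let $R>0$ be the first time of equality and let $\sigma$ be the sign of $\phi(R)$. At time $R$ we have $\sigma\phi'\ge-\ga|\phi|$, and hence $\sigma m\ge(2-\ga)|\phi|>0$. By (\ref{id}), $m$ lies between $0$ and $-[\mu,w]/(1-[\mu,a])$. Consequently
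\be \label{cross}
(2-\ga)|\phi|\,(1-[\mu,a])\le[\mu,-\sigma w] .
\ee
On the other hand, (\ref{vb}) and the identity $V-a-k=2(\bar h-a)$ give at time $R$
\[
-\sigma w=-\sigma v-|\phi|(a+k)\le|\phi|\left[2(\bar h-a)+\frac{\ga}{1-\ga}V\right] .
\]
Inserting this in (\ref{cross}) contradicts (\ref{small}), and the claim is proved.

Thus (\ref{vb}) holds for all $r$, and $\mathcal L(\xi(r))\le Me^{-\ga r}/(1-\ga)$. Letting $M\downarrow\mathcal L(\xi(0))$ gives (\ref{lyap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (\ref{id}), (\ref{abs}) and Lemma \ref{Lapr} we have $|m(r)|\le C\mathcal L(\xi(r))$. Proposition \ref{Plyap} then gives $m(r)=O(e^{-\ga_1r})$, and (\ref{etab}) gives $\|\eta(r)\|=O(e^{-\ga_1r})$. In particular $n(r)>0$ for large $r$, so the solution is eventually classical. Finally
\be \label{tr}
t(r)=r+\int_0^rm(s)\,ds=r+O(1) ,
\ee
so decay in $r$ is equivalent to decay in $t$ with the same exponent.
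\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The bounds on $\ga_*$ are Proposition \ref{Pstar}. Let $h$ be convex. We have just shown that $\|\eta(r)\|\ra0$, so we may apply Proposition \ref{Ploc} starting from a large time. Together with (\ref{tr}), it gives (\ref{rate}) for all $\ga<\ga_0$. Since $\ga_0\ge\ga_*$ by Proposition \ref{Pinf}, the first half of (i) follows.

If $\ga>\ga_*$, the same proposition provides a convex $h$ and a functional $I$ with $\ga_*\le\ga_0<\min\{\ga,1\}$. Proposition \ref{Plow} then gives the second half of (i).

Condition (\ref{loc}) implies convexity, so by (i) the solution decays with some exponent larger than $1/2$. Proposition \ref{Pend}, applied from a large time on, proves (ii). For (iii) take the data of Proposition \ref{Pone} with $\del$ small. The solution is classical by Proposition \ref{Ploc}, and the lower bound in $t$ follows from (\ref{tr}).
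\end{proof}

\begin{rem}
The proof gives the exact exponent for each individual pair $(h,I)$ with $h$ convex. Estimate (\ref{rate}) holds for all solutions if $\ga<\ga_0$, and fails for some global classical solution if $\ga>\ga_0$.
\end{rem}

\section{A Periodic Solution}
In this section we prove Theorem \ref{T4}. We first find a source term for which the linearized equation has a resonance. We then prescribe a small periodic $n$ and fit the functional $I$ to the resulting solution.

\begin{lem} \label{Lres}
There exist $\om>0$, a smooth $h$ satisfying (\ref{h}) with $h'$ compactly supported in $(0,\infty)$, and smooth functions $\mu_1,\mu_2\ge0$ compactly supported in $(0,\infty)$ with $\int\mu_jh\,dy=1$, such that the following holds. The numbers
\[
\beta_j=i\om\int_0^\infty e^{-(1+i\om)s}\int_0^\infty\mu_j(y)a_*(y_s)\,dy\,ds, \qquad j=1,2,
\]
are linearly independent over $\R$, and $c_1\beta_1+c_2\beta_2=1$ for some $c_1,c_2>0$ with $c_1+c_2<1$.
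\end{lem}
\begin{proof}
Let $L=\om$ be large and $T_j=2\pi j/(3\om)$, and define $x_j\in(0,L)$ by $1+x_j=(1+L)e^{-T_j}$. Let $h$ tend to the indicator function of $(0,L)$ through smooth positive decreasing functions which are constant outside a shrinking neighborhood of $L$. Let $\mu_j$ concentrate at $x_j$. By (\ref{astar}), $a_*$ tends boundedly to $L/(1+L)$ times the same indicator function. Therefore
\[
\beta_j\ra\frac{L}{1+L}\,\frac{i\om}{1+i\om}\left(1-e^{-(1+i\om)T_j}\right) .
\]
As $\om\ra\infty$ these limits tend to $1-e^{-2\pi ij/3}=(3\pm i\sqrt3)/2$, for which $c_1=c_2=1/3$. The required properties of $(\beta_1,\beta_2)$ are open conditions, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $\om,h,\mu_j$ and $c=(c_1,c_2)$ from Lemma \ref{Lres}, and choose $\ve_0>0$ below the supports of the $\mu_j$. For small $\ve>0$ let $n(r)=1+\ve\cos\om r$, $r\in\R$. With $Y$ as in (\ref{duh}), put
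\[
\xi(y,r)=\int_0^\infty e^{-s}n(r-s)h(Y(s))\,ds .
\]
This is a periodic solution of $\T\xi=nh$, and each $\xi(r)$ satisfies (\ref{data}). Letting the initial time tend to $-\infty$ in (\ref{eta}), we obtain $[\mu_j,\xi(r)-\xi_*]=\ve X_j^\ve(r)$, where
\[
X_j^\ve(r)=\int_0^\infty e^{-s}\cos(\om(r-s))\,[\mu_j,a_*(Y(s))]\,ds .
\]
Since $a_*$ is smooth and is constant for large $y$, the closed curve $X^\ve=(X_1^\ve,X_2^\ve)$ is smooth jointly in $(r,\ve)$, up to $\ve=0$. At $\ve=0$ we have $X_j^0(r)=\om^{-1}\Im(\beta_je^{i\om r})$. Thus $X^0$ is a non-degenerate ellipse centered at the origin, and $c\cdot X^0(r)=\om^{-1}\sin\om r$.

For small $\ve$ the map $(s,r)\ra sX^\ve(r)$, with $s>0$ and $r$ taken modulo $2\pi/\om$, is therefore a diffeomorphism onto $\R^2\setminus\{0\}$. Fix a smooth function $\theta$ supported in $(1/2,2)$ with $\theta(1)=1$. Define $\Theta_\ve$ and $\Phi$ on $\R^2$ by $\Theta_\ve(0)=0$ and
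\[
\Theta_\ve(sX^\ve(r))=\theta(s)\,\frac{\om^{-1}\sin\om r-c\cdot X^\ve(r)}{\ve}, \qquad \Phi(x)=c\cdot x+\ve^2\Theta_\ve(x/\ve) .
\]
The functions $\Theta_\ve$ are smooth, compactly supported, and bounded in $C^1$ uniformly in $\ve$. Hence $\nabla\Phi=c+O(\ve)$ uniformly on $\R^2$. Also $\Phi(\ve X^\ve(r))=\ve\om^{-1}\sin\om r$. Now let
\[
I(\zeta)=\exp\left\{-\Psi\big(\Phi([\mu_1,\zeta-\xi_*],[\mu_2,\zeta-\xi_*])\big)\right\} .
\]
Then $\mu(\zeta)=\Psi'(\Phi)\sum_j(\pa_j\Phi)\mu_j$. For small $\ve$ this is non-negative, and $[\mu(\zeta),h]\le c_1+c_2+O(\ve)<1$. So (a), (b), (c) hold.

Along our solution, $-\log I(\xi(r))=\ve\om^{-1}\sin\om r$. Differentiating this identity and using $\xi_r=na-A\xi$ gives $n[\mu,a]-[\mu,A\xi]=n-1$, that is,
\[
1-[\mu,A\xi]=n(1-[\mu,a])>0 .
\]
Thus $n(r)=N(\xi(r))>0$. In the variable $t=r+\ve\om^{-1}\sin\om r$, the function $\xi$ is a classical solution of (\ref{pde}) with period $2\pi/\om$. It is not stationary, because $I(\xi)$ is not constant.
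\end{proof}

\end{document}
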